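\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stable limit laws for random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n$ be the convex hull of $n$ independent uniform points in a convex
body in $\R^d$. We show that the central limit theorem for the volume of
$K_n$ breaks down in high dimensions, even with exponentially many points.
If the body is a pyramid over a cube and $n=e^{\rho d}$ with $\rho>0$ small
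and fixed, then the volume is sharply concentrated, but its fluctuations
converge to a totally skewed stable law of index
$\alpha=2-\rho/5+O(\rho^2)$.
\end{abstract}

\maketitle

\section{The main result}

Let $\mu$ be the uniform probability measure on a convex body
$K\subset\R^d$. Take independent points $X_1,\dots,X_n$ with law $\mu$, and put
\[
K_n=\conv(X_1,\dots,X_n),\qquad V=\mu(K_n)=\Vol(K_n)/\Vol(K).
\]
A guiding principle of the theory of random polytopes is that $V$ is
approximately normal, whatever $K$ is, once the sample is large. The shape of
$K$ should affect the mean and the variance, but not the limit law.

We prove that this principle fails when the dimension grows, and we find the
law that replaces the normal one. The body is a polytope with $2d-1$ facets,
the pyramid over the cube:
\begin{equation}\label{K}
K=\{(h,w)\in\R\times\R^{d-1}:\ 0\le h\le1,\ |w_i|\le 1-h\text{ for all }i\}.
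\end{equation}
For $1<\alpha<2$, let $S_\alpha$ be the centered, totally skewed
$\alpha$-stable random variable given by
\[
\E e^{i\lambda S_\alpha}
=\exp\int_0^\infty(e^{i\lambda u}-1-i\lambda u)\,\alpha u^{-\alpha-1}\,\dd u .
\]
It has infinite variance.

\begin{theorem}\label{main}
There are $\rho_0>0$ and a continuous function
$\alpha:(0,\rho_0)\to(1,2)$ with
\[
\alpha(\rho)=2-\frac\rho5+O(\rho^2)
\]
such that the following holds. Let $K$ be the pyramid \eqref{K}, let
$d\to\infty$, and suppose that $d^{-1}\log n\to\rho\in(0,\rho_0)$. Then there
are numbers $\sigma=\sigma_d>0$ such that
\[
\frac{V-\E V}{\sigma}\longrightarrow S_{\alpha(\rho)}
\quad\text{in distribution.}
\]
The ratio $\sigma/\E V$ tends to zero exponentially fast in $d$.
\end{theorem}

In particular, every index in some interval $(\alpha_0,2)$ occurs. The index
is determined by the four equations \eqref{system} below, and $\sigma$ is
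defined in Section~\ref{s:tail}.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{main}:
\begin{enumerate}
\item[(i)] no centering and scaling makes $V$ or $\log V$ converge to the
standard normal law;
\item[(ii)] with $\Phi$ the standard normal distribution function,
\[
\sup_t\Big|\Pb\Big(\frac{V-\E V}{\sqrt{\Var V}}\le t\Big)-\Phi(t)\Big|
\longrightarrow\frac12 ;
\]
\item[(iii)] the same stable limit occurs for a sequence of smooth convex
bodies with positive curvature.
\end{enumerate}
\end{corollary}

\begin{remark}
The theorem concerns the volume, and small $\rho$. It does not bear on the
central limit problem in a fixed dimension. It shows that a solution of that
problem cannot be uniform in the dimension, even in the range
$n\ge e^{\rho d}$.
\end{remark}

\noindent{\bf Notation.} From now on $K$ is the pyramid, $m=d-1$, and $\rho$
is small and fixed. Limits and $o(\cdot)$ refer to $d\to\infty$, and $d$ is
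taken large where necessary. Terms $O(\kappa^k)$ refer to a small parameter
$\kappa\approx2\rho$ and have absolute constants. Relative entropy is denoted
by $H(\cdot\,|\,\cdot)$. Our statements about sequences of points also hold
along subsequences of dimensions. By choosing the worst point in each
dimension, we may therefore use them as uniform statements.

\section{History}

For fixed $d$, the central limit theorem for the volume is due to Reitzner
\cite{Re} and Vu \cite{Vu} for smooth bodies, to B\'ar\'any and Vu \cite{BV}
for Gaussian samples, and to B\'ar\'any and Reitzner \cite{BR} for Poisson
samples in polytopes. Pardon \cite{Pa} proved it uniformly over all planar
bodies. Variance asymptotics and sharper error terms were found in
\cite{CY,LSY,Th}. The paper \cite{Th} also describes the state of the problem
for general bodies. The limit is normal in all of these results.

For growing $d$, limit laws are known mainly for random simplices. There the
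logarithm of the volume is asymptotically normal in several models
\cite{GKT,AG}. Stable limits for this logarithm were obtained by Heiny,
Johnston and Prochno \cite{HJP} and by Gusakova, Heiny and Th\"ale \cite{GHT}.
These are the closest results to ours that we know. In them the heavy tail is
an assumption on the radial part of the sampling distribution. In
Theorem~\ref{main} the points are uniform in a convex body, and the heavy
tail is created by the convex hull.

With exponentially many points, earlier work concerns the expected volume and
its thresholds. It begins with Dyer, F\"uredi and McDiarmid \cite{DFM}, who
compared the hull of random points in the cube with a level set of a large
deviation rate function; see also \cite{FPT,BKT,BGP}. We use their idea,
together with the comparison of $K_n$ with a floating body, which comes from
\cite{BL} and underlies the sandwiching step of \cite{BV}.

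Sums of exponentially many independent random exponentials can have stable
limits. This was shown by Bovier, Kurkova and L\"owe \cite{BKL} and by Ben
Arous, Bogachev and Molchanov \cite{BBM}. Our proof finds their mechanism
inside the convex hull. We know of no earlier non-normal limit law for the
volume of a uniform random polytope in a regime where that volume concentrates.

\section{Coordinates and types}\label{s:types}

For a point $x=(h,w)\in K$ other than the apex, put
\[
\zeta=\frac1{1-h},\qquad y=\frac w{1-h}\in[-1,1]^m,\qquad
s=\log\zeta,\qquad t=d\cdot s .
\]
The map $x\mapsto(\zeta,y)$ is projective, so it preserves segments and
intersections of $K$ with halfspaces. We regard $(\zeta,y)$ and $(t,y)$ as
coordinates of $x$. Under $\mu$, the variables $t,y_1,\dots,y_m$ are
independent, $t$ is standard exponential, and each $y_i$ has the uniform law
$U$ on $[-1,1]$. The density of $\zeta$ is $d\,\zeta^{-d-1}$. For
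$c=(\zeta',v)$ and $x=(\zeta,y)$, let
\[
p_\ep(c,x)=\big((1-\ep)\zeta'+\ep\zeta,\ (1-\ep)v+\ep y\big).
\]
This is a point of the segment $[c,x]$.

Let $\Lambda(\theta)=\log(\sinh\theta/\theta)$ be the logarithmic Laplace
transform of $U$. Let $J$ be its Legendre transform, and write
$\theta(v)=J'(v)$ for $|v|<1$. We have $J(\pm1)=\infty$ and
$|\theta(v)|\le e^{1+J(v)}$. Since
$\Lambda''(\theta)=\theta^{-2}-\sinh^{-2}\theta\le\min(1/3,\theta^{-2})$,
we have $J''\ge3$, and $e^{-J}$ is concave. Concavity gives, for $|y|\le1$,
\begin{equation}\label{Jfacts}
\theta(v)(y-v)\le1,\qquad
D_\ep(v,y):=J(v+\ep(y-v))-J(v)\le-\log(1-\ep).
\end{equation}
Define
\[
I(x)=s+\frac1d\sum_{i=1}^mJ(y_i).
\]

The \emph{type} of $x$ is $(s,\nu)$, where $\nu=m^{-1}\sum\delta_{y_i}$. If
$z=(\zeta',v)$ is another point, its \emph{type relative to $x$} is
$(s',\pi)$, where $s'=\log\zeta'$ and $\pi=m^{-1}\sum\delta_{(v_i,y_i)}$.
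Measures carry a metric for weak convergence.

By Sanov's theorem \cite{DZ}, the type of a $\mu$-random point satisfies the
large deviation principle with speed $d$ and good rate function $s+H(\nu|U)$.
The analogous statement holds for the joint type of several independent points.

We also need a conditional upper bound. Suppose that the types of $x_d$
converge to $(s,\nu)$. Let $E_d\subset K$ be sets on which $s'$ is uniformly
bounded. Let $\mathcal C$ be the compact set of all subsequential limits of
types of points $z_d\in E_d$ relative to $x_d$. Then
\begin{equation}\label{LD}
\limsup\frac1d\log\mu(E_d)
\le-\min_{(s',\pi)\in\mathcal C}\big(s'+H(\pi|U\otimes\nu)\big).
\end{equation}
Indeed, for continuous $f$ and a $\mu$-random $z$, Jensen's inequality gives
\[
\limsup\frac1m\log\E\exp\sum_if(v_i,y_i)\le\log\int e^f\,\dd(U\otimes\nu).
\]
This is the only input of the usual proof of Sanov's upper bound on compact sets.

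\section{The plan of the proof}

The \emph{influence} of a point $x\in K$ is
\[
g(x)=\E\big[\mu(\conv(K_{n-1}\cup\{x\}))-\mu(K_{n-1})\big].
\]
It is a continuous function of $x$. We compare $V$ with the sum of the
independent variables $g(X_i)$, using the following standard consequence of
the Hoeffding decomposition (see \cite{ES}).

\begin{lemma}\label{hoeffding}
Let $P=\conv(X_3,\dots,X_n)$ and
\[
\Delta=\mu(K_n)-\mu(\conv(P\cup\{X_1\}))-\mu(\conv(P\cup\{X_2\}))+\mu(P).
\]
Then
\[
\E\Big(V-\E V-\sum_{i=1}^n\big(g(X_i)-\E g(X_i)\big)\Big)^2\le n^2\,\E\Delta^2 .
\]
\end{lemma}

The proof of Theorem~\ref{main} has five steps.

\begin{itemize}
\item {\bf Step 1.} (Geometry) We estimate the measures of caps, and use this
to locate the facets that are visible from a given point
(Sections~\ref{s:caps} and~\ref{s:facets}).
\item {\bf Step 2.} (The exponent) We solve a variational problem. It produces
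$\alpha$, the type $(s_*,\nu_*)$ of the most influential sample points, and
their influence up to a factor $e^{o(d)}$
(Sections~\ref{s:exponent} and~\ref{s:influence}).
\item {\bf Step 3.} (Moving a point) A limit law needs more precision. Using
the reflections of the cube, we show that near this type, raising $t$ by
$\tau$ multiplies $g$ by $e^{\tau/\alpha}+o(1)$ (Section~\ref{s:move}).
\item {\bf Step 4.} (The tail) The same move multiplies probabilities by
$e^{-\tau}$. Hence $g(X_1)$ has a tail of index $\alpha$ at the level reached
by $n$ samples (Section~\ref{s:tail}).
\item {\bf Step 5.} (The coupling) We show that the error in
Lemma~\ref{hoeffding} is negligible (Section~\ref{s:coupling}).
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{hoeffding}]
Let $\E_i$ denote integration over $X_i$. The first-order Hoeffding components
of $V$ are $g(X_i)-\E g(X_i)$. The orthogonal projection $(1-\E_i)(1-\E_j)$
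retains exactly the components that involve both $i$ and $j$. So the left side
is at most $\binom n2\E[(1-\E_1)(1-\E_2)V]^2$. Finally,
$(1-\E_1)(1-\E_2)V=(1-\E_1)(1-\E_2)\Delta$.
\end{proof}

\section{Caps of the pyramid}\label{s:caps}

The \emph{depth} $q(x)$ is the infimum of the $\mu$-measures of the closed
halfspaces containing $x$. The next lemma is an explicit version, for the
pyramid, of the comparison between depth and the Cram\'er transform in
\cite{BGP}.

\begin{lemma}\label{depth}
There is an absolute constant $C$ such that every interior point $x=(h,w)$ of
$K$ satisfies
\[
C^{-1}h\,e^{-dI(x)-3\sqrt d}\le q(x)\le Cd^2h\,e^{-dI(x)} .
\]
\end{lemma}

\begin{proof}
We work in the coordinates $(\zeta,y)$. Write $x=(\zeta_0,v)$,
$\theta_i=\theta(v_i)$ and $\mathcal J=\sum J(v_i)$.

For the lower bound, take $\zeta$ uniform on the interval with center
$\zeta_0$ and half-length $(\zeta_0-1)/d=h\zeta_0/d$. Independently, take $y$
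with density $\exp(\mathcal J+\theta\cdot(y-v))$ with respect to $U^m$. This
law is log-concave with barycenter $x$. By Gr\"unbaum's inequality for
log-concave densities \cite{LV}, it gives mass at least $1/e$ to every
halfspace containing $x$. The variance of $\theta\cdot y$ is
$\sum\theta_i^2\Lambda''(\theta_i)\le d$. Thus $\theta\cdot(y-v)\le3\sqrt d$
outside a set of mass $1/9$. Where this inequality holds, the ratio of the
density of $\mu$ to that of our law is at least
\[
2h\,\zeta_0^{-d}(1+1/d)^{-d-1}e^{-\mathcal J-3\sqrt d}.
\]
The lower bound follows.

For the upper bound, put $T(y)=1-\theta\cdot(y-v)/d$, which is positive by
\eqref{Jfacts}. The function
$\lambda\mapsto\Lambda(\lambda\theta_i)-\lambda\theta_iv_i+J(v_i)$ vanishes at
$\lambda=1$ together with its derivative. Its second derivative is at most
$\lambda^{-2}$, so it is at most $\lambda-1-\log\lambda$. Chernoff's bound
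therefore gives
\begin{equation}\label{chernoff}
U^m(T\le1/\lambda)\le e^{-\mathcal J}\lambda^{1-d}e^{1-\lambda}
\qquad(\lambda>0).
\end{equation}
The halfspace $T(y)\le\zeta/\zeta_0$ contains $x$. By \eqref{chernoff} with
$\lambda=\zeta_0/\zeta$, its measure is at most
$d\,e^{-dI(x)}\int_0^\infty e^{1-\lambda}\dd\lambda$. This settles the case
$h\ge1/d$.

If $h<1/d$, use instead the halfspace
\[
T(y)+\frac{\zeta-1}{d(\zeta_0-1)}\le1+\frac1d .
\]
Its points in $K$ satisfy $T\le1+1/d$ and $\zeta-1\le(d+1)(\zeta_0-1)$. By
\eqref{chernoff}, its measure is $O(d^2he^{-\mathcal J})$. Since
$\zeta_0^d\le4$, we are done.
\end{proof}

\section{Locating the facets}\label{s:facets}

Call a sample of $n-1$ or $n-2$ points \emph{regular} if it has the following
properties.
\begin{enumerate}
\item[(R1)] Every halfspace of measure at least $d^2/n$ has a sample point in
its interior.
\item[(R2)] Every halfspace of measure at most $e^{-\sqrt d}/n$ contains at
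most $d^{3/4}$ sample points.
\item[(R3)] The points are interior to $K$ and in general position, and no
facet normal of their hull has a zero coordinate.
\end{enumerate}
By (R1), the hull of a regular sample contains every point of depth at least
$d^2/n$.

\begin{lemma}\label{regular}
A random sample is regular with probability at least $1-\exp(-d^{5/4}/2)$.
\end{lemma}

\begin{proof}
Property (R3) holds almost surely. Every cap of positive measure has the form
$\{\ell\le1\}$, where $\ell$ is affine and $\min_K\ell=0$. A homothety about a
zero of $\ell$ shows that
\begin{equation}\label{blowup}
\mu(\ell\le\lambda)\le\lambda^d\mu(\ell\le1)\qquad(\lambda\ge1).
\end{equation}
By Farkas' lemma, $\ell=\sum a_jf_j$ with $a_j\ge0$, where the $f_j$ are the
$2d-1$ functions $h$ and $1-h\pm w_i$. These take values in $[0,2]$ on $K$,
and $\mu(f_j\le u)\le d\cdot u$. So if the cap has measure at least $n^{-2}$,
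then all $a_j\le dn^2$.

Round each coefficient down to an integer power of $1+1/d$, or to $0$ if it is
below $d^{-3}$. The resulting function $\ell'$ satisfies
\[
\{\ell\le1\}\subset\{\ell'\le1\}\subset\{\ell\le1+3/d\}\quad\text{within }K.
\]
We can do the same with $(1+4/d)\ell$ in place of $\ell$. Since $\log n=O(d)$,
all the rounded caps belong to a fixed family of size $e^{O(d\log d)}$. By
\eqref{blowup}, each cap of measure $u\ge n^{-2}$ lies in a member of measure
at most $e^3u$, and $\{\ell<1\}$ contains a member of measure at least
$e^{-4}u$.

If (R1) fails, some member of measure at least $e^{-4}d^2/n$ is empty. If (R2)
fails, enlarge the offending cap to measure exactly $e^{-\sqrt d}/n$. Then
some member of measure at most $e^{3-\sqrt d}/n$ contains more than $d^{3/4}$
points. For a single member, these events have probabilities at most
$e^{-d^2/100}$ and $\exp((3-\sqrt d)d^{3/4})$. The union bound completes the
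proof.
\end{proof}

For a facet $F$ of a polytope $P\subset K$, let $\ell_F$ be the affine function
that equals $\mu(\conv(F\cup\{x\}))$ at points $x\in K$ beyond $F$. The
pyramids $\conv(F\cup\{x\})$ with $\ell_F(x)>0$ have disjoint interiors, and
\begin{equation}\label{increment}
\mu(\conv(P\cup\{x\}))-\mu(P)=\sum_F\ell_F(x)_+ .
\end{equation}

Put $\eta_d=|d^{-1}\log n-\rho|+d^{-1/6}$. We say that an interior point $c$
\emph{faces} $x$ if
\[
I(c)\le\rho+\eta_d\quad\text{and}\quad
I(p_\ep(c,x))\ge I(c)-\eta_d\quad\text{for all }0<\ep\le1/2 .
\]
Distances are measured in the norm $\|(h,w)\|^2=h^2+|w|^2/m$, in which $K$ has
diameter at most $\sqrt5$. A point $z\in K$ is \emph{linked} to $x$ if it is
within distance $5/\sqrt d$ of a point that faces $x$. These notions do not
involve the sample.

\begin{lemma}\label{facet}
Let $F$ be a facet of the hull of a regular sample, and let $c$ be its
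centroid. Then $q(c)\ge e^{-2d^{4/5}}/n$. If $\ell_F(x)\ge0$, then $c$ faces
$x$. If $\ell_F(x)>0$, then at least half of the volume of
$\conv(F\cup\{x\})$ lies within distance $5/\sqrt d$ of $c$.
\end{lemma}

\begin{proof}
Let $\{\ell\le1\}$ be a cap containing $c$, with $\min_K\ell=0$. The average of
$\ell$ over the $d$ vertices of $F$ is at most $1$. By Markov's inequality,
more than $d^{3/4}$ of them satisfy $\ell\le1+d^{-1/5}$. Now (R2) and
\eqref{blowup} give the bound on $q(c)$. With Lemma~\ref{depth}, it implies
$I(c)\le\rho+\eta_d$.

If $\ell_F(x)\ge0$, then $p=p_\ep(c,x)$ lies in the halfspace
$\{\ell_F\ge0\}$. By (R1),
\[
q(p)\le d^2/n\le d^2e^{2d^{4/5}}q(c).
\]
Since $h=1-1/\zeta$ is concave in $\zeta$, we have $h(p)\ge h(c)/2$.
Lemma~\ref{depth}, applied to $p$ and to $c$, yields $I(p)\ge I(c)-\eta_d$.

A uniform point of a $d$-simplex of diameter at most $\sqrt5$ has mean square
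distance at most $5/(d+2)$ from the centroid. The centroid of
$\conv(F\cup\{x\})$ is within $\sqrt5/(d+1)$ of $c$. Markov's inequality gives
the last assertion.
\end{proof}

For a regular sample we thus have the deterministic bound
\begin{equation}\label{linkbound}
\sum_F\ell_F(x)_+\le2\,\mu\{z:\ z\text{ is linked to }x\}.
\end{equation}

\begin{lemma}\label{limit}
Let $z_d$ be linked to $x_d$, and let its type relative to $x_d$ converge to
$(s',\pi)$. Then
\begin{equation}\label{F1}
s'+\int J(v)\,\dd\pi\le\rho .
\end{equation}
If moreover $s(x_d)\to s<\infty$, then
\begin{equation}\label{F2}
e^{s-s'}-1+\int\theta(v)(y-v)\,\dd\pi\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $c_d$ face $x_d$ and be within $5/\sqrt d$ of $z_d$. These points stay away
from the apex, so the relative types $(s_d',\pi_d)$ of $c_d$ also converge to
$(s',\pi)$. Lower semicontinuity of $J$ gives \eqref{F1}. In particular, $\pi$
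gives no mass to $|v|=1$. Next,
\[
I(p_\ep(c_d,x_d))-I(c_d)
=\log\big(1+\ep(e^{s(x_d)-s_d'}-1)\big)+\frac md\int D_\ep\,\dd\pi_d .
\]
The function $D_\ep$ is bounded above and continuous $\pi$-almost everywhere.
Letting $d\to\infty$, we get $\ep(e^{s-s'}-1)+\int D_\ep\,\dd\pi\ge0$. As
$\ep\downarrow0$, the functions $D_\ep/\ep\le2$ decrease to $\theta(v)(y-v)$.
Monotone convergence gives \eqref{F2}.
\end{proof}

\section{The exponent}\label{s:exponent}

For small $\kappa>0$, let $U_\kappa(\dd v)=Z_\kappa^{-1}e^{-J(v)/\kappa}U(\dd v)$,
where $Z_\kappa$ is the normalizing constant. For $0\le b\le2$ and
$1\le\alpha\le3$, define $j(\kappa)=\int J\,\dd U_\kappa$ and
\[
M_b(y)=\int e^{b\theta(v)(y-v)}\,U_\kappa(\dd v),\qquad
L(\kappa,b,\alpha)=\frac1\alpha\log\int M_b^\alpha\,\dd U .
\]

\begin{lemma}\label{expansion}
For small $\kappa$, these functions are of class $C^6$ up to $\kappa=0$, and
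\begin{align*}
j(\kappa)&=\tfrac12\kappa-\tfrac3{20}\kappa^2+O(\kappa^3),\\
L(\kappa,b,\alpha)&=\kappa\big(\tfrac12b^2-b\big)
+\kappa^2\big(\tfrac{13}{10}b^2-b^3+\tfrac1{10}\alpha b^4\big)+O(\kappa^3).
\end{align*}
\end{lemma}

\begin{proof}
Substitute $u=\sgn(v)\sqrt{2J(v)}$. The integrals against $U_\kappa$ become
ratios of expressions $\E\varphi(\sqrt\kappa N)$, with $N$ standard normal and
$\varphi$ smooth. By \eqref{Jfacts} and $|\theta|\le e^{1+J}$, the derivatives
of $\varphi$ of any fixed order are $O(e^{Cu^2})$. The $k$th derivative of such
an expression in $\kappa$ is $2^{-k}\E\varphi^{(2k)}(\sqrt\kappa N)$. This
proves smoothness and justifies termwise expansion.

Put $\xi=\theta(v)/\sqrt3$ and $Y=\sqrt3\,y$. From
$\Lambda=\xi^2/2-\xi^4/20+O(\xi^6)$ we get
\[
\theta v=\xi^2-\tfrac15\xi^4+O(\xi^6),\qquad
J=\tfrac12\xi^2-\tfrac3{20}\xi^4+O(\xi^6).
\]
Write $\langle\cdot\rangle$ for integration against $U_\kappa$, and omit terms
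$O(\kappa^3)$. Integration by parts gives $\langle\theta v\rangle=\kappa$, and
$\langle\xi^4\rangle=3\kappa^2$. Hence
$\langle\xi^2\rangle=\kappa+\frac35\kappa^2$, and the formula for $j$ follows.

For $A=\theta(v)(y-v)=\xi Y-\theta v$, the symmetry of $U_\kappa$ gives
\[
\langle A\rangle=-\kappa,\quad
\langle A^2\rangle=Y^2(\kappa+\tfrac35\kappa^2)+3\kappa^2,\quad
\langle A^3\rangle=-9Y^2\kappa^2,\quad
\langle A^4\rangle=3Y^4\kappa^2 .
\]
Therefore
\begin{equation}\label{logM}
\log M_b(y)=\kappa\big(\tfrac12b^2Y^2-b\big)
+\kappa^2\big(b^2+\tfrac3{10}b^2Y^2-b^3Y^2\big)+O(\kappa^3).
\end{equation}
Up to $O(\kappa^3)$, $L$ is the mean of $\log M_b$ under $U$ plus $\alpha/2$
times its variance. Under $U$, the variable $Y^2$ has mean $1$ and variance
$4/5$. This gives the formula for $L$.
\end{proof}

We now fix the parameters by the equations
\begin{equation}\label{system}
e^{s_*}=1-\partial_bL,\qquad \rho=j+\kappa^2\partial_\kappa L,\qquad
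\alpha be^{s_*}=1,\qquad s_*+\alpha^2\partial_\alpha L=\rho .
\end{equation}

\begin{lemma}\label{solution}
For small $\rho>0$, this system has a solution $(\kappa,b,\alpha,s_*)$,
continuous in $\rho$, with
\begin{gather*}
\kappa=2\rho+O(\rho^2),\qquad s_*=\tfrac12\kappa+O(\kappa^2),\\
b=\tfrac12-\tfrac9{40}\kappa+O(\kappa^2),\qquad
\alpha=2-\tfrac1{10}\kappa+O(\kappa^2).
\end{gather*}
\end{lemma}

\begin{proof}
Regard the first two equations as definitions of $s_*$ and $\rho$, and divide
the fourth by $\kappa$. At $\kappa=0$ the last two equations read $\alpha b=1$
and $b=1/2$. By the implicit function theorem they have a $C^2$ solution
$(b,\alpha)=(1/2,2)+O(\kappa)$. Lemma~\ref{expansion} then gives, up to
$O(\kappa^3)$,
\begin{gather*}
e^{s_*}-1=\kappa(1-b)-\tfrac{13}{20}\kappa^2,\qquad
s_*=\kappa(1-b)-\tfrac{31}{40}\kappa^2,\\
\alpha^2\partial_\alpha L=\tfrac1{40}\kappa^2,\qquad
\rho=\tfrac12\kappa-\tfrac{21}{40}\kappa^2 .
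\end{gather*}
The fourth equation yields the expansion of $b$. The third yields
\[
1/\alpha=\big(\tfrac12-\tfrac9{40}\kappa\big)\big(1+\tfrac12\kappa\big)+O(\kappa^2)
=\tfrac12+\tfrac1{40}\kappa+O(\kappa^2).
\]
Finally, $\kappa\mapsto\rho$ has derivative $1/2$ at zero, so it can be inverted.
\end{proof}

From now on $\kappa,b,\alpha,s_*$ denote this solution. Thus $1<\alpha<2$ and
$\alpha=2-\rho/5+O(\rho^2)$. Put $\beta=\rho/\kappa+\log Z_\kappa$. For
$0\le b'\le2$ and a probability measure $\nu$ on $[-1,1]$, define
\begin{align*}
\pi_{b',\nu}(\dd v,\dd y)
&=M_{b'}(y)^{-1}e^{b'\theta(v)(y-v)}\,U_\kappa(\dd v)\,\nu(\dd y),\\
\Gamma_{b'}(s,\nu)&=\beta+b'(e^s-1)+\int\log M_{b'}\,\dd\nu .
\end{align*}
Let $\Gamma=\min_{0\le b'\le2}\Gamma_{b'}$, which is continuous in $(s,\nu)$.

Suppose that $(s',\pi)$ satisfies \eqref{F1} and \eqref{F2}, and that $\pi$ has
second marginal $\nu$. Inserting the density of $\pi_{b',\nu}$ into the entropy
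and using these two inequalities, we get
\begin{equation}\label{dual}
-s'-H(\pi|U\otimes\nu)\le\Gamma_{b'}(s,\nu)-s'-H(\pi|\pi_{b',\nu}).
\end{equation}

Let $\nu_*$ be the probability measure proportional to $M_b^\alpha\,U$. Put
$\pi_*=\pi_{b,\nu_*}$ and $\gamma=\Gamma_b(s_*,\nu_*)$. After differentiation
under the integral, the first, second and fourth equations of \eqref{system}
become
\begin{equation}\label{star}
\int\theta(v)(y-v)\,\dd\pi_*=1-e^{s_*},\qquad
\int J(v)\,\dd\pi_*=\rho,\qquad s_*+H(\nu_*|U)=\rho .
\end{equation}
With \eqref{logM}, it follows that
\begin{equation}\label{gamma}
\gamma=-H(\pi_*|U\otimes\nu_*)=\beta-\tfrac18\kappa+O(\kappa^2).
\end{equation}

\begin{lemma}\label{unique}
If $(s,\nu)\ne(s_*,\nu_*)$, then
$\alpha\Gamma(s,\nu)-s-H(\nu|U)<\alpha\gamma-\rho$.
\end{lemma}

\begin{proof}
By the Gibbs variational principle,
\begin{equation}\label{gibbs}
\alpha\Gamma_{b'}(s,\nu)-s-H(\nu|U)
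\le\alpha\big(\beta+b'(e^s-1)+L(\kappa,b',\alpha)\big)-s ,
\end{equation}
with equality exactly when $\nu$ is proportional to $M_{b'}^\alpha U$.

For $0\le s\le7\kappa/8$, take $b'=b-(s-s_*)/\kappa\in[0,2]$, and call the right
side $\psi(s)$. Then $\psi(s_*)=\alpha\gamma-\rho$ by \eqref{star}, and
$\psi'(s_*)=0$ by the first and third equations of \eqref{system}. Also
\[
\psi''(s)=\alpha\big(\kappa^{-2}\partial_b^2L-2\kappa^{-1}e^s+b'e^s\big)
=-\alpha/\kappa+O(1)<0 .
\]
This proves the claim in this range.

For $s>7\kappa/8$, take $b'=0$. The right side of \eqref{gibbs} is less than
$\alpha\beta-7\kappa/8$, whereas
$\alpha\gamma-\rho=\alpha\beta-3\kappa/4+O(\kappa^2)$.
\end{proof}

\section{The influence of one point}\label{s:influence}

Any law $\nu'$ with $\int J\,\dd\nu'\le\rho$ satisfies $H(\nu'|U)\ge-\beta$,
because $H(\nu'|U_\kappa)\ge0$. So \eqref{F1} and Sanov's theorem give
\begin{equation}\label{all}
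\mu\{z:\ z\text{ is linked to some point}\}\le e^{(\beta+o(1))d}.
\end{equation}
Irregular samples contribute at most $\exp(-d^{5/4}/2)$ to $g$. Hence
\eqref{increment} and \eqref{linkbound} show that $\sup g\le e^{(\beta+o(1))d}$.

\begin{lemma}\label{upper}
If the types of $x_d$ converge to $(s,\nu)$, then
\[
\limsup\frac1d\log g(x_d)\le\Gamma(s,\nu).
\]
Suppose that $(s,\nu)=(s_*,\nu_*)$, and let $\mathcal V$ be a neighborhood of
$(0,\pi_*)$. Then there is $\delta>0$ such that the facets whose centroids have
relative type outside $\mathcal V$ contribute at most $e^{(\gamma-\delta)d}$ to
$g(x_d)=\E\sum_F\ell_F(x_d)_+$.
\end{lemma}

\begin{proof}
Apply \eqref{LD} to the set of points linked to $x_d$. By Lemma~\ref{limit},
inequality \eqref{dual} holds throughout $\mathcal C$, for every $b'$. With
\eqref{linkbound}, this proves the first assertion.

For the second, Lemma~\ref{facet} allows us to keep only the points within
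$5/\sqrt d$ of a point that faces $x_d$ and has relative type outside
$\mathcal V$. Then $(0,\pi_*)\notin\mathcal C$. Apply \eqref{dual} with $b'=b$
at a point where the minimum in \eqref{LD} is attained. It shows that the right
side of \eqref{LD} is strictly less than $\gamma$.
\end{proof}

\begin{lemma}\label{lower}
If the types of $x_d$ converge to $(s_*,\nu_*)$, then
$d^{-1}\log g(x_d)\to\gamma$. Moreover, $\liminf d^{-1}\log\E V>\gamma$.
\end{lemma}

\begin{proof}
For $g$, only the lower bound remains. Fix a small $\ep>0$. By \eqref{star} and
$J''\ge3$,
\[
\log\big(1+\ep(e^{s_*}-1)\big)+\int D_\ep\,\dd\pi_*
\ge\frac{\ep^2}2\Big(3\int(y-v)^2\,\dd\pi_*-(e^{s_*}-1)^2\Big).
\]
The last bracket tends to $1$ as $\kappa\to0$, so it is positive.

Define $\pi'$ like $\pi_*$, with the same $b$ and the same second marginal
$\nu_*$, but with $U_\kappa$ replaced by $U_{\kappa'}$ for some
$\kappa'<\kappa$. The conditional mean of $J(v)$ given $y$ is strictly
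increasing in $\kappa'$. So for $\kappa'$ close to $\kappa$, and some
$\delta>0$, we have $H(\pi'|U\otimes\nu_*)<-\gamma+\ep$ and
\begin{gather*}
\int J(v)\,\dd\pi'<\rho-\delta,\\
\log\big(1+\ep(e^{s_*}-1)\big)+\int J(v+\ep(y-v))\,\dd\pi'>\rho+\delta .
\end{gather*}
Let
\[
A_d=\{z:\ 1\le t(z)\le2,\ I(z)<\rho-\delta,\ I(p_\ep(z,x_d))>\rho+\delta\}.
\]
Draw the coordinates $v_i$ of $z$ independently from the conditional laws
$\pi'(\cdot\,|\,y_i)$. The weak law of large numbers applies to the two sums
defining $A_d$ and to the logarithm of the density of $v$, since the summands
have bounded second moments and their means are continuous in $y_i$. Changing
the measure back to $\mu$, we obtain $\mu(A_d)\ge e^{(\gamma-2\ep)d}$.

Let $z\in A_d$ and $p=p_\ep(z,x_d)$. By Lemma~\ref{depth}, $q(z)\ge d^2/n$. So
for a regular sample, $z\in K_{n-1}$ and $p\in\conv(K_{n-1}\cup\{x_d\})$. By
the same lemma, $\Pb(p\in K_{n-1})\le nq(p)=o(1)$. The map $z\mapsto p$ is a
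homothety of ratio $1-\ep$ in the coordinates $(\zeta,y)$, and it multiplies
$\zeta$ by at most $1+2\ep$. Therefore
\[
g(x_d)\ge\tfrac12(1-\ep)^d(1+2\ep)^{-d-1}\mu(A_d).
\]
Letting $\ep\to0$ proves the first assertion.

Let $\pi_1'$ be the first marginal of $\pi'$. Drawing the $v_i$ from $\pi_1'$
instead, we get in the same way
$\liminf d^{-1}\log\E V\ge-H(\pi_1'|U)$. Now
\[
-H(\pi_1'|U)=-H(\pi'|U\otimes\nu_*)+H(\pi'|\pi_1'\otimes\nu_*).
\]
As $\kappa'\uparrow\kappa$, the first term tends to $\gamma$. The second stays
bounded away from zero, because $\pi_*$ is not a product measure.
\end{proof}

\section{Moving a point}\label{s:move}

In this section the types of $x=x_d=(\zeta,y)$ converge to $(s_*,\nu_*)$. For a
facet $F$, the function $\zeta\ell_F$ is affine in the coordinates $(\zeta,y)$.
Write it as
\[
\zeta\ell_F=a\,d\,\zeta+\Theta\cdot y+\text{const}.
\]
Let $c=(\zeta',v)$ be the centroid of $F$, and let $R=\{i:|v_i|\le1/2\}$. We
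first determine the normal vectors of the facets that matter.

\begin{lemma}\label{normal}
Let $F=F_d$ be facets of hulls of regular samples, with $\ell_F(x)\ge0$. Suppose
that the types of their centroids relative to $x$ converge to $(0,\pi_*)$. Then
$a>0$ for large $d$, and
\[
\sum_{i\in R}|\Theta_i/a-\theta(v_i)|=o(d).
\]
\end{lemma}

\begin{proof}
Let $\vartheta_i=\theta(v_i)$ for $i\in R$, and $\vartheta_i=0$ otherwise. These
numbers are bounded, and $|\vartheta|^2/d$ tends to a limit $Q>0$. Let
$\lambda_0,\lambda_1\in\{0,1\}$, and let $f=f_d$ be vectors supported on $R$
with uniformly bounded entries. We claim that if
\[
\lambda_0+\lambda_1(1-e^{s_*})+\limsup\frac{\vartheta\cdot f}d<0,
\]
then for large $d$
\begin{equation}\label{test}
\lambda_0\,a\,d+\Theta\cdot\big(\lambda_1(y-v)+f\big)\le0 .
\end{equation}

To see this, let $p=(\zeta'+\ep\lambda_0,\ v+\ep\lambda_1(y-v)+\ep f)$. For
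small fixed $\ep$, this is an interior point of $K$ with $h(p)\ge h(c)$. As in
Lemma~\ref{limit},
\[
\limsup\big(I(p)-I(c)\big)\le\ep\lambda_0+\lambda_1\int D_\ep\,\dd\pi_*
+\ep\limsup\frac{\vartheta\cdot f}d+O(\ep^2).
\]
By \eqref{star}, the right side is negative for small $\ep$.
Lemmas~\ref{depth} and~\ref{facet} then give $q(p)\ge d^2/n$. Hence
$\ell_F(p)\le0=\ell_F(c)$, which is \eqref{test}.

Write the restriction of $\Theta$ to $R$ as $A\vartheta+\Theta^\perp$, with
$\Theta^\perp\cdot\vartheta=0$. Fix $\delta>0$. We apply \eqref{test} three times.

First take $\lambda_0=\lambda_1=0$ and
\[
f=\sgn\Theta^\perp-\Big(\frac{\vartheta\cdot\sgn\Theta^\perp}{|\vartheta|^2}
+\delta\Big)\vartheta .
\]
This gives $\|\Theta^\perp\|_1\le\delta A|\vartheta|^2$. In particular $A>0$,
since $\Theta$ has no zero coordinate by (R3).

Next take $(\lambda_0,\lambda_1)=(1,0)$ and $f=-(1/Q+\delta)\vartheta$. This
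gives $a\le A(1+\delta Q+o(1))$.

Finally take $(\lambda_0,\lambda_1)=(0,1)$ and
$f=((e^{s_*}-1)/Q-\delta)\vartheta$. With $\ell_F(x)\ge0$, this gives
\[
a\,d\,(\zeta-\zeta')\ge-\Theta\cdot(y-v)
\ge A\,d\,\big(e^{s_*}-1-\delta Q-o(1)\big).
\]
Here $\zeta-\zeta'\to e^{s_*}-1>0$. As $\delta$ is arbitrary, $a/A\to1$ and
$\|\Theta^\perp\|_1=o(Ad)$.
\end{proof}

\begin{lemma}\label{ratio}
Write $x=(t,y)$. Then $g(t+\tau,y)/g(t,y)\to e^{\tau/\alpha}$, locally
uniformly in $\tau\in\R$.
\end{lemma}

\begin{proof}
Let $x^u=(\zeta+u/d,y)$. Call a facet of $K_{n-1}$ \emph{typical} if the sample
is regular and the relative type of the centroid is within $\delta_d$ of
$(0,\pi_*)$. By Lemmas~\ref{upper} and~\ref{lower}, we can let $\delta_d\to0$
so slowly that the other facets contribute $o(g(x))$ to $g(x^u)$, locally
uniformly in $u$.

For a facet with $a>0$, put
\[
\xi=\zeta\ell_F(x)/a,\qquad r_i=\Theta_iy_i/a,\qquad
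\omega_F=\frac1m\sum_{i\in R}\delta_{r_i}.
\]
All sums over $F$ below run over the facets with $a>0$. The function
\[
G(u)=\E\sum_Fa\,(\xi+u)_+
\]
is convex and nondecreasing. By Lemma~\ref{normal}, typical facets visible from
$x^u$ have $a>0$. Thus
\begin{equation}\label{Gg}
G(u)=(\zeta+u/d)\,g(x^u)+o(g(x)).
\end{equation}
The same lemma shows that $\omega_F\to\omega$ weakly, uniformly over these
facets and over bounded $u$. Here $\omega$ is the image under
$(v,y)\mapsto\theta(v)y$ of the restriction of $\pi_*$ to $|v|\le1/2$. Its
support is $[-r_0,r_0]$, where $r_0=\theta(1/2)$. The density of $\pi_*$ is
$e^{b\theta(v)y}$ times an even function of $v$, so
\begin{equation}\label{balance}
\int\varphi(-r)\,\omega(\dd r)=\int\varphi(r)e^{-2br}\,\omega(\dd r).
\end{equation}

The reflection $w_i\mapsto-w_i$ preserves the law of $K_{n-1}$. Applied to a
facet, with $x$ held fixed, it preserves $a$ and $R$, and it replaces
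$(r_i,\xi)$ by $(-r_i,\xi-2r_i)$. Averaging over $i$, we obtain the exact identity
\begin{equation}\label{flip}
\E\sum_Fa\int\varphi(r)(\xi+u)_+\,\omega_F(\dd r)
=\E\sum_Fa\int\varphi(-r)(\xi+u-2r)_+\,\omega_F(\dd r)
\end{equation}
for every continuous $\varphi$ with compact support.

First choose $0\le\varphi\le1$, supported in $[r_0/4,2r_0]$ and equal to $1$ on
$[r_0/2,r_0]$. The left side of \eqref{flip} is at most $G(u)$. Keeping only
typical facets, we see that the right side is at least
$c_0G(u+r_0/2)-o(G(0))$, with a constant $c_0>0$. Hence the convex functions
$G/G(0)$ are locally bounded, uniformly in $d$. So every subsequence has a
further subsequence that converges locally uniformly, say to $G_\infty$.

Now take any $\varphi$, supported in $[-B,B]$. A facet contributes to
\eqref{flip} only if $\xi+u+2B>0$. For such facets, the two integrands divided
by $\xi+u+2B+1$ are uniformly bounded and equicontinuous in $r$. So replacing
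$\omega_F$ by $\omega$ changes each side by $o(G(u+2B+1))+o(G(0))=o(G(0))$.
Passing to the limit and using \eqref{balance}, we get
\[
\int\varphi(r)\big(G_\infty(u)-e^{-2br}G_\infty(u+2r)\big)\,\omega(\dd r)=0 .
\]
Therefore $G_\infty(u+2r)=e^{2br}G_\infty(u)$ for all $u$ and all $|r|\le r_0$.
Since $G_\infty(0)=1$, this forces $G_\infty(u)=e^{bu}$.

By \eqref{Gg}, $g(x^u)/g(x)\to e^{bu}$ locally uniformly. Raising $t$ by $\tau$
corresponds to $u=e^{s_*}\tau+o(1)$, and $be^{s_*}=1/\alpha$.
\end{proof}

\section{The tail of the influence}\label{s:tail}

Let $X$ have law $\mu$, and choose $\sigma=\sigma_d$ so that
\begin{equation}\label{sigma}
\Pb(g(X)>\sigma)\le\frac1n\le\Pb(g(X)\ge\sigma).
\end{equation}

\begin{lemma}\label{moment}
We have $\sigma=e^{(\gamma+o(1))d}$ and
$n\,\E g(X)^\alpha\le e^{o(d)}\sigma^\alpha$. For each open neighborhood
$\mathcal U$ of $(s_*,\nu_*)$,
\begin{equation}\label{outside}
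n\sigma^{-\alpha}\,\E\big[g(X)^\alpha;\ \text{the type of $X$ is not in }
\mathcal U\big]\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The region $s>1$ contributes at most $e^{(\alpha\beta-1+o(1))d}$ to
$\E g(X)^\alpha$, and $\alpha\beta-1<\alpha\gamma-\rho$. The types with $s\le1$
form a compact set, on which Lemma~\ref{upper} gives
$g\le e^{(\Gamma+o(1))d}$ uniformly. By the upper bound in Varadhan's lemma
\cite{DZ}, the contribution of a closed set of such types has exponential rate
at most the maximum of $\alpha\Gamma(s,\nu)-s-H(\nu|U)$ over that set. By
Lemma~\ref{unique}, this rate is at most $\alpha\gamma-\rho$, and it is strictly
smaller for the complement of $\mathcal U$. It remains to estimate $\sigma$.

By \eqref{sigma},
$\sigma^\alpha\le n\,\E g(X)^\alpha\le e^{(\alpha\gamma+o(1))d}$. Conversely,
fix $\delta>0$. By Lemma~\ref{lower}, for large $d$ we have
$g>e^{(\gamma-\delta)d}$ at all points whose type lies in a suitable fixed
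neighborhood of $(s_*,\nu_*)$. Since $s_*>0$, the infimum of $s+H(\nu|U)$ over
this neighborhood is less than $s_*+H(\nu_*|U)=\rho$. By Sanov's lower bound,
these points have total measure greater than $1/n$. Hence
$\sigma\ge e^{(\gamma-\delta)d}$.
\end{proof}

\begin{lemma}\label{tail}
Let $f$ be a function on $[0,\infty)$ with finitely many discontinuities and
$|f(u)|\le C\min(u,u^2)$. Then
\[
n\,\E f\big(g(X)/\sigma\big)\longrightarrow
\int_0^\infty f(u)\,\alpha u^{-\alpha-1}\,\dd u .
\]
\end{lemma}

\begin{proof}
Let $\delta_d\to0$ so slowly that \eqref{outside} holds for the
$\delta_d$-neighborhoods of $(s_*,\nu_*)$. Let $\mathcal Y$ be the set of $y$
whose empirical measure is within $\delta_d$ of $\nu_*$. By Lemmas~\ref{lower}
and~\ref{moment},
\[
\ep_d:=\frac1d\sup_{y\in\mathcal Y}\Big|\log\frac{g(s_*d,y)}\sigma\Big|\to0 ,
\]
where $g$ is written in the coordinates $(t,y)$. Put
$\delta_d'=\max(\delta_d,\sqrt{\ep_d},d^{-1/2})$, and let $\mathcal T$ be the
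interval $|t-s_*d|\le\delta_d'd$. Since $|f(u)|\le Cu^\alpha$, the complement
of $\mathcal T\times\mathcal Y$ contributes $o(1)$.

Lemma~\ref{ratio} holds uniformly on $\mathcal T\times\mathcal Y$. Applying it
in steps of length at most one, we get
\begin{equation}\label{potter}
\Big|\log\frac{g(t+\tau,y)}{g(t,y)}-\frac\tau\alpha\Big|\le o(1)\,(1+|\tau|)
\qquad(t,\ t+\tau\in\mathcal T,\ y\in\mathcal Y).
\end{equation}
So for each $y\in\mathcal Y$ there is a smallest $t(y)\in\mathcal T$ with
$g(t(y),y)=\sigma$. Its distance from $s_*d$ is $O(\ep_dd+1)=o(\delta_d'd)$.
Thus the intervals $\mathcal T-t(y)$ exhaust $\R$, uniformly in $y$.

The contribution of $\mathcal T\times\mathcal Y$ equals
\[
n\int_{\mathcal Y}e^{-t(y)}\int_{\mathcal T-t(y)}
f\Big(\frac{g(t(y)+\tau,y)}\sigma\Big)e^{-\tau}\,\dd\tau\ U^m(\dd y).
\]
Because $1<\alpha<2$, inequality \eqref{potter} provides an integrable majorant
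for the inner integrand. Hence the inner integral converges, uniformly in $y$, to
\[
\int_\R f(e^{\tau/\alpha})e^{-\tau}\,\dd\tau
=\int_0^\infty f(u)\,\alpha u^{-\alpha-1}\,\dd u .
\]
Finally, take for $f$ the indicators of $(1,\infty)$ and of $[1,\infty)$. By
\eqref{sigma}, these two choices show that
$n\int_{\mathcal Y}e^{-t(y)}U^m(\dd y)\to1$.
\end{proof}

\section{The coupling}\label{s:coupling}

\begin{lemma}\label{coupling}
The variable $\Delta$ of Lemma~\ref{hoeffding} satisfies
$n^2\,\E\Delta^2=o(\sigma^2)$.
\end{lemma}

\begin{proof}
Let $P'=\conv(P\cup\{X_2\})$. Since $|\Delta|\le1$, Lemma~\ref{regular} lets us
assume that the samples defining $P$ and $P'$ are regular. By
\eqref{increment}, $\Delta$ is the sum of $\ell_F(X_1)_+$ over the facets of
$P'$, minus the same sum over the facets of $P$. The common facets cancel. Each
remaining facet has $\ell_F(X_2)\ge0$. By Lemma~\ref{facet},
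\[
|\Delta|\le2\,\mu\{z:\ z\text{ is linked to both $X_1$ and $X_2$}\}.
\]
So we must bound the probability that two further independent $\mu$-random
points $z,z'$ are both linked to $X_1$ and to $X_2$.

Let $s_k=s(X_k)$. By \eqref{all}, the case $\max(s_1,s_2)>2\kappa$ has
probability at most $e^{(2\beta-2\kappa+o(1))d}$. In the other case we apply
Sanov's theorem to the four points. Consider a limit of their joint types on
our event. It consists of the limits of the four $s$-coordinates and a law
$\Pi$ on quadruples $(v,v',y_1,y_2)$. Put
\[
f=-\frac{J(v)+J(v')}\kappa
+\frac12\sum_{k=1}^2\big(\theta(v)(y_k-v)+\theta(v')(y_k-v')\big).
\]
Lemma~\ref{limit}, applied to the four linked pairs, gives
\[
\int f\,\dd\Pi\ge-\frac{2\rho}\kappa-\sum_{k=1}^2(e^{s_k}-1)
\ge-\frac{2\rho}\kappa-s_1-s_2-O(\kappa^2).
\]
On the other hand, with $\theta=\theta(v)$ and $\theta'=\theta(v')$,
\[
\int e^f\,\dd U^4=Z_\kappa^2\iint
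\exp\Big(2\Lambda\Big(\frac{\theta+\theta'}2\Big)-\theta v-\theta'v'\Big)
\,U_\kappa(\dd v)\,U_\kappa(\dd v').
\]
In the variables of Lemma~\ref{expansion}, the exponent is
$(\xi+\xi')^2/4-\xi^2-\xi'^2$, up to terms of fourth order. So the double
integral is $1-3\kappa/2+O(\kappa^2)$. The inequality
$H(\Pi|U^4)\ge\int f\,\dd\Pi-\log\int e^f\,\dd U^4$ now yields
\[
s_1+s_2+H(\Pi|U^4)\ge-2\beta+\tfrac32\kappa-O(\kappa^2).
\]
Combining the two cases, and using $2\rho=\kappa+O(\kappa^2)$, we get
\[
\limsup\frac1d\log\big(n^2\,\E\Delta^2\big)\le2\beta-\tfrac12\kappa+O(\kappa^2).
\]
By \eqref{gamma} and Lemma~\ref{moment},
$d^{-1}\log\sigma^2\to2\beta-\frac14\kappa+O(\kappa^2)$. This is strictly larger
when $\kappa$ is small.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Choose $\rho_0$ so that the finitely many smallness conditions on $\kappa$ used
above hold for $\rho<\rho_0$. Put $W=g(X)/\sigma$. By Lemma~\ref{moment},
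\[
\E W\le(\E W^\alpha)^{1/\alpha}\le n^{-1/\alpha+o(1)}.
\]
Since $\alpha<2$, this gives $n(\E W)^2\to0$. Apply Lemma~\ref{tail} to
$f(u)=e^{i\lambda u}-1-i\lambda u$. We obtain
\begin{align*}
\E e^{i\lambda(W-\E W)}
&=e^{-i\lambda\E W}\big(1+i\lambda\E W+\E f(W)\big)\\
&=1+\frac1n\Big(\int_0^\infty f(u)\,\alpha u^{-\alpha-1}\,\dd u+o(1)\Big).
\end{align*}
Hence $\sigma^{-1}\sum_i(g(X_i)-\E g(X_i))$ converges in distribution to
$S_\alpha$. By Lemmas~\ref{hoeffding} and~\ref{coupling}, its difference from
$(V-\E V)/\sigma$ tends to zero in $L^2$. The properties of $\alpha(\rho)$ are
given by Lemma~\ref{solution}. The ratio $\sigma/\E V$ is exponentially small by
Lemmas~\ref{lower} and~\ref{moment}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\sigma/\E V\to0$, the variable $(\E V/\sigma)\log(V/\E V)$ also converges
to $S_\alpha$. So (i) follows from the theorem on convergence of types.

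By orthogonality of the Hoeffding components, $\sigma^{-2}\Var V\ge n\Var W$.
Apply Lemma~\ref{tail} with $f(u)=u^2$ for $u\le B$ and $f(u)=0$ otherwise. It
gives
\[
\liminf\sigma^{-2}\Var V\ge\frac{\alpha B^{2-\alpha}}{2-\alpha}
\]
for every $B$. Thus $(V-\E V)/\sqrt{\Var V}$ tends to zero in probability,
which implies (ii).

For (iii), choose a smooth body $K'\supset K$ with positive curvature and
$\Vol(K')\le(1+\sigma/(nd))\Vol(K)$. Samples of size $n$ from $K$ and from $K'$
can be coupled to agree with probability at least $1-\sigma/d$. The expected
volumes of their hulls then differ by $o(\sigma\Vol(K))$, so the limit law is
the same.
\end{proof}

\section{Concluding remarks}

\emph{Subexponential samples.} Corollary~\ref{cor}(ii) holds for every small
$\rho$. By a diagonal argument, it also holds for $n=\lfloor e^{\rho_dd}\rfloor$
if $\rho_d\to0$ slowly enough.

\smallskip
\emph{Other bodies.} The coefficient $1/5$ in Theorem~\ref{main} is
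$\frac14\Var(Y^2)$, where $Y$ is a coordinate of the cube scaled to variance
one. This variance measures the width of the spherical shell in which the cube
has its mass. We expect the same phenomenon for other symmetric bases, and for
the cross-polytope, but we have not proved it.

\smallskip
\emph{Larger samples and face numbers.} We do not know whether non-normal limit
laws occur, for some bodies, at arbitrarily large $\rho$. Nor does our proof
cover the number of facets, because \eqref{linkbound} controls the volumes of
the pyramids over the visible facets rather than their number.

\end{document}
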